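\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{A Bernstein theorem for polynomial solutions to the minimal surface equation in dimensions eight and nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every polynomial solving the minimal surface equation on $\R^n$ with $n\le 9$ is affine. For general entire solutions this fails as soon as $n\ge 8$.

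The proof sharpens Guo's structure theorem. That theorem says that the leading term of a nonlinear polynomial solution $P$ is $p^kQ$, with $k$ odd and $Q\ge0$, and that $C=\{p=0\}$ is an area-minimizing cone. When $C$ has an isolated singularity, we show that $k=1$ and $\deg P\le n/2$. With no assumption on $C$, we show that $\deg P\ge5$, that $\dim\sing C\le n-9$, and that no iterated tangent cone of $C$ is a cylinder over a singular isoparametric cone. We also prove that cubic minimal cones in $\R^8$ with an isolated singularity are unstable.

The existence of nonlinear polynomial solutions remains open for $n\ge10$.
\end{abstract}

\section{Introduction}

\subsection{Polynomial entire solutions}
The graph of a function $P$ on $\R^n$ is a minimal hypersurface exactly when
\begin{equation}\label{mse}
\dv\frac{\nabla P}{\sqrt{1+|\nabla P|^2}}=0 .
\end{equation}
For $n\le7$ all entire solutions are affine, by the work of Bernstein, Fleming, De Giorgi, Almgren and Simons (see \cite{Simons} and the survey \cite{Simon97}). For $n\ge8$ there are other solutions, found by Bombieri, De Giorgi and Giusti \cite{BDGG} and by Simon \cite{Simon89}. Simon \cite{Simon97} asked whether a nonlinear solution can be a polynomial.

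\begin{definition}
A \emph{polynomial solution} is a real polynomial $P$ of degree $m\ge2$ that satisfies \eqref{mse}. Its homogeneous part of degree $m$ is denoted by $P_m$.
\end{definition}

The closest earlier work is that of Guo \cite{Guo}. His structure theorem \cite[Theorem 1.3]{Guo} gives a factorization
\begin{equation}\label{pkq}
P_m=p^kQ,\qquad p\text{ irreducible},\quad k\text{ odd},\quad Q\ge0,\quad p\nmid Q .
\end{equation}
Here $C=\{p=0\}$ is a singular area-minimizing cone, and $C\times\R$ is the tangent cone of $\graph P$ at infinity. Guo also proved
\begin{equation}\label{guodeg}
4\le \deg P<k\,\frac{n-1+\sqrt{(n-3)^2-4(n-2)}}{2},
\end{equation}
and showed that $C$ is neither an isoparametric cone nor a cylinder over one. For $n=8$ he reduced the problem to the case of a cubic cone $C$ that is not strictly minimizing. To our knowledge, Simon's question has not been answered in any dimension $n\ge8$. We answer it in the first two.

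\begin{theorem}[Theorem \ref{bernstein}]\label{bernstein0}
If $n\le9$, every polynomial on $\R^n$ that solves \eqref{mse} is affine.
\end{theorem}

\subsection{The main structure theorem}
The exponent $k$ cannot be detected from the level sets of $P_m$, which are unchanged when $P_m$ is replaced by an odd power of itself. We determine it from the full equation.

\begin{theorem}[Theorem \ref{struct}]\label{struct0}
Let $P$ be a polynomial solution on $\R^n$ with $\sing C=\{0\}$. Then $k=1$ in \eqref{pkq}. In particular, $\nabla P_m$ vanishes only at the origin.
\end{theorem}

If $k\ge3$, then $k$ complex sheets of $\graph P$ approach $C\times\R$, and only one of them is real. We refine the translated blow-down of \cite{Guo,Simon89} by magnifying the direction normal to $C$ until the sheets separate. Maximum principles force a certain term of the limit to be nonzero. This term is a residue of a divergence-free vector field, and a flux computation shows that the residue vanishes.

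\subsection{Degree estimates}
Guo asked whether the dependence on $k$ in \eqref{guodeg} can be removed. For isolated singularities Theorem \ref{struct0} removes it, and the resulting bound of about $n-3$ can be lowered to $n/2$.

\begin{theorem}[Theorem \ref{degree}]\label{degree0}
Every polynomial solution on $\R^n$ has $\deg P\ge5$. If $\sing C=\{0\}$, then $\deg P\le n/2$.
\end{theorem}

The lower bound has a counterpart for the $q$-Laplace equation with $1<q<\infty$, $q\ne2$. There, homogeneous polynomial solutions of degree three and four were excluded by Tkachev \cite{Tk} and by Lewis and Vogel \cite{LV}; see also \cite{MS}. We borrow from that literature the idea of expanding at an extremum on the sphere.

\subsection{Further restrictions on the tangent cone}
Cui \cite{Cui} recently proved that many algebraic cones with non-isolated singularities are area-minimizing, for instance $\{\operatorname{Re}\det Z=0\}$ in the space of complex square matrices. Guo's theorem on isoparametric cones does not cover these. We therefore study the singular points of $C$.

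\begin{theorem}[Theorem \ref{cone}]\label{cone0}
Let $P$ be a polynomial solution on $\R^n$.
\begin{enumerate}
\item[(i)] No iterated tangent cone of $C$ has the form $C'\times\R^{j}$ with $C'$ a singular isoparametric cone. Moreover, $p$ vanishes to order at least three on $\sing C$.
\item[(ii)] $\dim\sing C\le n-9$.
\item[(iii)] For some $9\le l\le n$ there is an irreducible homogeneous polynomial $p'$ on $\R^l$ with $\nabla p'\neq0$ on $\Sigma'=\{p'=0\}\cap\SSS^{l-1}$, such that $\Sigma'$ is a minimal hypersurface that is not isoparametric.
\end{enumerate}
\end{theorem}

For example, (i) excludes the determinantal cones above, whose tangent cone at a matrix of corank two is a cylinder over Simons' cone. Following a question of Perdomo, Cui \cite[Section 1.1]{Cui} conjectures that hypersurfaces as in (iii) do not exist. That conjecture would therefore rule out polynomial solutions in all dimensions. Item (ii) rests on the following result.

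\begin{theorem}[Theorem \ref{cubic}]\label{cubic0}
Let $p$ be a homogeneous cubic on $\R^8$ with $\nabla p\ne0$ on $\Sigma=\{p=0\}\cap\SSS^7$. If $\Sigma$ is minimal and not totally geodesic, then the cone $\{p=0\}$ is unstable.
\end{theorem}

These results fall short of a full answer to Simon's question. We do not exclude polynomial solutions for $n\ge10$. We also do not know whether $k=1$ and $\deg P\le n/2$ hold when $C$ has non-isolated singularities.

Section \ref{prelim} collects background, and Section \ref{elem} contains the pointwise computations. Theorems \ref{struct0} and \ref{degree0} are proved in Sections \ref{secstruct} and \ref{secdeg}. Section \ref{seccone} contains the proofs of Theorems \ref{cubic0}, \ref{cone0} and \ref{bernstein0}.

\section{Notation and Preliminaries}\label{prelim}

\subsection{Notation}
A \emph{form} is a nonconstant real homogeneous polynomial. We write
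\[
Lf=|\nabla f|^2\Delta f-D^2f(\nabla f,\nabla f).
\]
Equation \eqref{mse} reads $\Delta P+LP=0$, and its part of degree $3m-4$ is $LP_m=0$. The boundary current of $\{f<t\}$ is denoted by $\partial[f<t]$.

For a minimal cone $C\subset\R^n$ with an isolated singularity, we put $C^*=C\setminus\{0\}$ and $\Sigma=C\cap\SSS^{n-1}$. We write $r$ for the distance to the origin on $C$, and $\lambda_1(\Sigma)$ for the first eigenvalue of $-(\Delta_\Sigma+|A_\Sigma|^2)$. The cone is stable if and only if $\lambda_1(\Sigma)\ge-(n-3)^2/4$.

\subsection{Area-minimizing boundaries}
We use the following known facts.
\begin{enumerate}
\item[(F1)] If sets with area-minimizing boundaries converge in $L^1_{\mathrm{loc}}$, then the limit has area-minimizing boundary, and the supports converge locally in the Hausdorff sense. Near the regular part of the limit, the boundaries are single graphs that converge smoothly. An area-minimizing boundary in $\R^n$ is real analytic outside a singular set of dimension at most $n-8$. A boundary $T$ is area-minimizing if and only if $T\times\R$ is. See \cite{Sim}.

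\item[(F2)] An area-minimizing boundary in $\R^n$ is indecomposable \cite[Theorem 1]{BG}. Consequently its regular part is connected.

\item[(F3)] A closed minimal hypersurface $\Sigma\subset\SSS^{n-1}$ that is not totally geodesic has $\lambda_1(\Sigma)\le-(n-2)$ \cite{Simons}. Equality holds only for the Clifford hypersurfaces, which are products of two spheres \cite{Per}. These are isoparametric, and they are the only links of quadratic minimal cones with an isolated singularity \cite{Hsiang}.

\item[(F4)] Let $C\subset\R^n$ be a singular area-minimizing cone whose link is isoparametric with $g$ distinct principal curvatures. Then $C$ is the zero set of a form of degree $g$ that changes sign across it. Either $g=2$ and $n\ge8$, or $g=3$ and $n\in\{14,26\}$, or $g=4$ and $n\ge16$ is even. The cone is strictly stable and strictly minimizing. Hence a smooth area-minimizing boundary on one side of $C$ approaches $C$ at the exact rate $r^{-\gamma}$, where $\gamma$ is the smaller root of
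\[
\gamma^2-(n-3)\gamma+(g-1)(n-2)=0 .
\]
See \cite{HS,Wang}; these facts are collected in \cite[Section 6]{Guo}.
\end{enumerate}

\subsection{Minimizing forms}
\begin{definition}
A form $f$ is \emph{minimizing} if $\partial[f<t]$ is area-minimizing for every $t\in\R$. Its \emph{cone} is $C=\{f=0\}$.
\end{definition}

The leading term of a polynomial solution is a minimizing form whose cone is not a hyperplane \cite[Theorem 1.3]{Guo}. We need Guo's factorization for arbitrary minimizing forms, so we include a proof based on his arguments.

\begin{lemma}\label{forms}
Let $f$ be a minimizing form of degree $m$. Then $C=\spt\partial[f<0]$, and $f=p^kQ$ as in \eqref{pkq} with $C=\{p=0\}$. Moreover, $Q>0$ outside $\sing C$ and $\nabla p\neq0$ on $\reg C$. Thus
\[
F=f^{1/k}=pQ^{1/k}
\]
is homogeneous of degree $\mu=m/k\ge\deg p$, and is analytic without critical points on $\R^n\setminus\sing C$. The function $u=1/|\nabla F|$ is a Jacobi field on $\reg C$. If $\sing C=\{0\}$, then
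\begin{equation}\label{eigen}
\lambda_1(\Sigma)=-(\mu-1)(n-2-\mu).
\end{equation}
\end{lemma}

\begin{proof}
Each zero of $f$ is a limit of points $x_j$ with $t_j=f(x_j)\ne0$. By Euler's identity $\nabla f(x_j)\neq0$, so $x_j\in\spt\partial[f<t_j]$. Now (F1) gives $C=\spt\partial[f<0]$.

Near a regular point write $f=\sigma^kU$. Here $\sigma$ is the signed distance to $C$, with the sign of $f$, and $U$ is analytic and not identically zero on $C$. Then $k$ is odd and $U\ge0$. For small $t>0$, the set $\{f=t^k\}$ is locally the normal graph of a function $v_t>0$, and $v_t\to0$ smoothly. At a point of $C$ where $U>0$ we have $v_t=O(t)$. By the Harnack inequality this bound is locally uniform. Since $U=(t/v_t)^k$ on the graph, it follows that $U>0$ on $\reg C$.

By (F2) and analyticity, some irreducible factor $p$ of $f$ vanishes on all of $\reg C$, and so $C=\{p=0\}$. The common zeros of two coprime polynomials have dimension at most $n-2$. Hence neither $\nabla p$ nor any other irreducible factor of $f$ vanishes on an open part of $\reg C$, and $f=p^kQ$ with $p\nmid Q$. From $U=(p/\sigma)^kQ$ we see that $\nabla p$ and $Q$ have no zeros on $\reg C$. So $Q$ has no zeros on the connected set $\R^n\setminus\sing C$. After replacing $p$ by $-p$ if necessary, $Q\ge0$.

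Finally, $u$ is the normal velocity at $t=0$ of the minimal hypersurfaces $\{F=t\}$, so it is a Jacobi field. It is positive and homogeneous of degree $1-\mu$, and separation of variables gives \eqref{eigen}.
\end{proof}

\section{Elementary properties of polynomial solutions}\label{elem}

\begin{lemma}\label{jet}
Let $f$ be a form of degree $m\ge2$ with $Lf=0$. Suppose that $|e|=1$ and $\nabla f(e)=\lambda e$ with $\lambda\neq0$. Let $\kappa$ be the restriction of $\lambda^{-1}D^2f(e)$ to $e^\perp$. Then for $y\perp e$,
\[
\lambda^{-1}\Delta f(e+y)=m-1+\Big\langle\Big(\tfrac{(m-2)(m-3)}2\kappa+(m-3)\kappa^2+\kappa^3\Big)y,y\Big\rangle+O(|y|^3).
\]
\end{lemma}

\begin{proof}
We may assume $\lambda=1$, so that $f(se+y)=\frac1ms^m+\frac12s^{m-2}\langle\kappa y,y\rangle+O(|y|^3)$. At $e+y$ the gradient is parallel to $e+\xi$, where $\xi=\kappa y+O(|y|^2)$ is orthogonal to $e$. The equation $Lf=0$ gives
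\begin{align*}
(1+|\xi|^2)\Delta f&=D^2f(e+\xi,e+\xi)\\
&=m-1+\tfrac{(m-2)(m-3)}2\langle\kappa y,y\rangle+2(m-2)|\kappa y|^2+\langle\kappa^3y,y\rangle+O(|y|^3).
\end{align*}
Dividing by $1+|\xi|^2$ proves the lemma.
\end{proof}

\begin{proposition}\label{quartic}
Let $f$ be a form of degree $2\le m\le4$ that changes sign and satisfies $Lf=0$. Then $f$ is the cube of a linear form.
\end{proposition}

\begin{proof}
Let $e_+$ and $e_-$ be a maximum point and a minimum point of $f$ on $\SSS^{n-1}$. Lemma \ref{jet} applies at both, with $\lambda_+>0>\lambda_-$ and with operators $\kappa_\pm$.

If $m=2$, the constant $\Delta f$ equals both $\lambda_+$ and $\lambda_-$, which is impossible.

If $m=3$, normalize $\lambda_+=1$. Since $\Delta f$ is linear, the lemma gives $\kappa_+=0$ and $\Delta f(se_++y)=2s$. Hence $f=s^3/3+c(y)$ and $Lf=2s|\nabla c|^2-D^2c(\nabla c,\nabla c)$. This forces $c=0$.

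If $m=4$, write $\Delta f(x)=\langle Bx,x\rangle$ with $B$ symmetric. The lemma gives
\[
Be_\pm=3\lambda_\pm e_\pm,\qquad B=\lambda_\pm(\kappa_\pm+\kappa_\pm^2+\kappa_\pm^3)\quad\text{on }e_\pm^\perp .
\]
In particular $e_+\perp e_-$. The function $t+t^2+t^3$ is strictly increasing and vanishes at $0$, and $\lambda_\mp/\lambda_\pm<0$. So $e_\mp$ is an eigenvector of $\kappa_\pm$ with a negative eigenvalue. Therefore
\[
D^2f(e_+)(e_-,e_-)<0<D^2f(e_-)(e_+,e_+).
\]
Both outer terms equal $\frac12D^4f(e_+,e_+,e_-,e_-)$, a contradiction.
\end{proof}

Next we record the conservation law that comes from scaling. For a polynomial solution $P$ put $f=P_m$ and
\[
P_\ve(x)=\ve^mP(x/\ve),\qquad
\nu_\ve=\frac{\nabla P_\ve}{\sqrt{\ve^{2m-2}+|\nabla P_\ve|^2}},\qquad
Y_\ve=-\ve\,\partial_\ve\nu_\ve .
\]
The function $P_\ve(x)$ is a polynomial in $(x,\ve)$, and it equals $f$ at $\ve=0$.

\begin{lemma}\label{flux}
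Let $0<y_1<y_2$ be regular values of $f|_{\SSS^{n-1}}$, and put $I(y)=\int_{\{f=y\}\cap B_1}|\nabla f|^{-2}$. Then, as $\ve\to0^+$,
\[
\int_{\SSS^{n-1}\cap\{y_1<P_\ve<y_2\}}x\cdot Y_\ve=(m-1)\,\ve^{2m-2}\big(I(y_1)-I(y_2)+o(1)\big).
\]
\end{lemma}

\begin{proof}
For $\ve>0$, the vector $\nu_\ve(x)$ is the field in \eqref{mse} evaluated at $x/\ve$. Hence $\dv Y_\ve=0$ and $Y_\ve=(x\cdot\nabla)\nu_\ve$. On compact subsets of $\{f\ne0\}$ we have $|\nu_\ve|\to1$ and
\[
Y_\ve\cdot\nu_\ve=\tfrac12\,x\cdot\nabla|\nu_\ve|^2
=-\tfrac12\,x\cdot\nabla\frac{\ve^{2m-2}}{\ve^{2m-2}+|\nabla P_\ve|^2}
=\ve^{2m-2}\Big(\frac{m-1}{|\nabla f|^2}+O(\ve)\Big).
\]
Since $\nu_\ve$ is normal to the level sets of $P_\ve$, the lemma follows from the divergence theorem on $B_1\cap\{y_1<P_\ve<y_2\}$.
\end{proof}

\section{Structure of polynomial solutions}\label{secstruct}

In this section $P$ is a polynomial solution with $\sing C=\{0\}$. We use the notation of Lemma \ref{forms} for $f=P_m$.

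\subsection{Separating the sheets}
On a conical neighborhood of $C^*$ we use the analytic coordinates $(z,\tau)$, where $z\in C^*$ is the point nearest to $x$ and $\tau=F(x)$. The minimal surface equation for graphs $\tau=v(z,y)$ over $C^*\times\R$ has the solution $v=0$. Up to a nonvanishing factor, its linearization there is $\LL+\partial_y^2$, where
\begin{equation}\label{LL}
\LL\phi=u^{-1}(\Delta_C+|A_C|^2)(u\phi)=\phi_{rr}+\frac{n-2\mu}r\phi_r+\frac1{r^2}\LL_\Sigma\phi .
\end{equation}
Here $\LL_\Sigma=u^{-2}\dv_\Sigma(u^2\nabla_\Sigma\,\cdot\,)$ is self-adjoint for the weight $u^2$ on the compact connected manifold $\Sigma$.

Every bounded solution of $\LL\phi=0$ on $C^*$ is constant. Indeed, its component along an eigenfunction of $-\LL_\Sigma$ with eigenvalue $\sigma\ge0$ is a combination of the powers $r^a$ with $a(a+n-1-2\mu)=\sigma$, or of $1$ and $\log r$. A nonzero function of this kind is bounded on $(0,\infty)$ only if it is constant and $\sigma=0$.

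Assume now that $k\ge3$. At $\ve=0$ we have $P_\ve=\tau^k$. The Weierstrass preparation theorem gives, near $C^*\times\{\tau=\ve=0\}$,
\begin{equation}\label{weier}
P_\ve=U(z,\tau,\ve)\Big((\tau-a)^k+\sum_{j=2}^kb_j\,(\tau-a)^{k-j}\Big).
\end{equation}
The functions $U$, $a(z,\ve)$ and $b_j(z,\ve)$ are real analytic, and $U=1$, $a=b_j=0$ at $\ve=0$. By uniqueness, the local factorizations agree on overlaps and satisfy $b_j(\lambda z,\lambda\ve)=\lambda^{j\mu}b_j(z,\ve)$.

Let $s_j\in[1,\infty]$ be the order of vanishing of $b_j$ as a power series in $\ve$ with coefficients depending on $z$. Define
\[
s=\min\Big\{\frac{s_2}2,\dots,\frac{s_k}k,\frac{m-1}k\Big\}>0,\qquad
\delta=\ve^s,\qquad \beta_j=\lim_{\ve\to0^+}\delta^{-j}b_j .
\]
Each $\beta_j$ is analytic on $C^*$ and homogeneous of degree $j(\mu-s)\ge j/k$.

\begin{proposition}\label{edge}
If $k\ge3$, then $s=(m-1)/k$ and $\beta_2=c\,r^{2/k}$ for a constant $c\neq0$.
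\end{proposition}

\begin{proof}
\textbf{Step 1: the limit equation.} By \eqref{weier},
\begin{equation}\label{Glimit}
\delta^{-k}P_\ve(z,a+\delta w)\longrightarrow G(z,w):=w^k+\sum_{j=2}^k\beta_j(z)w^{k-j}
\end{equation}
locally uniformly on $C^*\times\R$. For $\xi\in\R$, the hypersurface
\[
\{(x,y):P_\ve(x)=\delta^k\xi+\ve^{m-1}y\}
\]
is a vertical translate of $\ve\graph P$, so it is area-minimizing. The set $\{P_\ve<\delta^k\xi+\ve^{m-1}y\}$ that it bounds converges to $\{f<0\}\times\R$. By (F1), near any compact subset of $C^*\times\R$ and for small $\ve$, the hypersurface is a single graph $\tau=v_{\ve,\xi}(z,y)$, and $v_{\ve,\xi}\to0$ smoothly. This holds uniformly for bounded $\xi$, because (F1) applies along any sequence $(\ve_i,\xi_i)$ with $\ve_i\to0$ and $\xi_i$ bounded.

In particular, for small $\ve$ the left side of \eqref{Glimit} is injective in $w$ on any given bounded interval. So the monic polynomial $G(z,\cdot)$ is monotone, and hence it is an increasing bijection of $\R$. Let $H(z,\cdot)$ be its inverse. Put $\theta=\lim\ve^{m-1}\delta^{-k}$, so that $\theta=1$ if $s=(m-1)/k$ and $\theta=0$ otherwise. Then, locally uniformly,
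\[
\delta^{-1}\big(v_{\ve,\xi}(z,y)-a\big)\longrightarrow H(z,\xi+\theta y).
\]
The difference $v_{\ve,\xi}-v_{\ve,0}$ solves a homogeneous linear elliptic equation whose coefficients converge smoothly to those of $\LL+\partial_y^2$. Dividing by $\delta$ and using elliptic estimates, we obtain
\begin{equation}\label{diff}
(\LL+\partial_y^2)\big(H(z,\xi+\theta y)-H(z,\theta y)\big)=0\qquad\text{on }C^*\times\R .
\end{equation}

\textbf{Step 2: $\theta=1$.} Suppose that $\theta=0$. Then some $\beta_j$ is not identically zero, and $D(z)=H(z,\xi)-H(z,0)$ solves $\LL D=0$. A monic polynomial of degree $k$ oscillates by at least $c(k)\ell^k$ on an interval of length $\ell$, with $c(k)>0$. Therefore $c(k)|D|^k\le|\xi|$, and the bounded solution $D$ is constant. Since $\beta_j(z)\to0$ as $z\to0$, the constant is $\xi^{1/k}$. Thus $G=(w-H(z,0))^k$. As $G$ has no term $w^{k-1}$, this gives $G=w^k$, a contradiction.

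Hence $s=(m-1)/k$. It follows that $\beta_j$ is homogeneous of degree $j/k$, and that $H(z,y)$ is homogeneous of degree $1/k$ in $(z,y)$.

\textbf{Step 3: $G$ is radial.} By \eqref{diff}, the quotients $\xi^{-1}(H(z,y+\xi)-H(z,y))$ are positive solutions of one elliptic equation on the connected set $C^*\times\R$. As $\xi\to0$ they converge wherever $G_w(z,H(z,y))\neq0$. By the Harnack inequality they are locally bounded everywhere. Therefore $G_w>0$ everywhere, and $\phi=H_y$ is a positive solution of $(\LL+\partial_y^2)\phi=0$.

Put $t=y^{1/k}$. Inverting $G$ near $w=\infty$ gives, for large $|y|/r$, the convergent expansions
\begin{equation}\label{series}
H=t\Big(1+\sum_{i\ge2}e_i(z)t^{-i}\Big),\qquad
\phi=\frac{t^{1-k}}k\Big(1+\sum_{i\ge2}(1-i)e_i(z)t^{-i}\Big),
\end{equation}
where $e_i$ is homogeneous of degree $i/k$. Let $\bar\phi(r,y)$ be the average of $\phi$ over $\Sigma$ with the weight $u^2$. By \eqref{LL} it is also a positive solution. The quotient $\phi/\bar\phi$ is homogeneous of degree zero and tends to $1$ as $|y|/r\to\infty$. If it were not identically $1$, it would attain a global maximum or minimum different from $1$. The strong maximum principle excludes this, since the quotient solves an elliptic equation with no zeroth order term.

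So $\phi=\bar\phi$. By \eqref{series}, each $e_i$ is a constant multiple of $r^{i/k}$. Hence $\beta_j=c_jr^{j/k}$ for constants $c_j$.

\textbf{Step 4: $c_2\neq0$.} We have $c_{k-1}\neq0$ because $G_w(z,0)>0$. Let $j$ be the least index with $c_j\neq0$. Then $2\le j\le k-1$ and $e_j=-\beta_j/k\ne0$.

Substitute \eqref{series} into $(\LL+\partial_y^2)\phi=0$. The series for $\phi_{yy}$ begins with $t^{1-3k}$, so $\LL e_i=0$ for $2\le i<2k$. By \eqref{LL}, $\LL r^{i/k}$ vanishes for at most one $i>0$. Thus $e_j$ is the only nonzero coefficient in this range. At $r=1$ we get
\[
H=t\big(1+e_jt^{-j}+O(t^{-2k})\big).
\]
For every integer $l\ge1$, integration over a large circle in the complex $t$-plane gives
\[
\oint H^l\,kt^{k-1}\,dt=\oint w^lG_w\,dw=0 .
\]
So the coefficient of $t^{-k}$ in $H^l$ vanishes. Choose $l$ with $k-j\le l\le k-1$ such that $k+l=ij$ for an integer $i$. Since $l-2k<-k$, that coefficient is $\binom li e_j^{\,i}$. Hence $i\ge l+1$, that is, $k+l\ge(l+1)j$. This gives
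\[
k-j\ge l(j-1)\ge(k-j)(j-1),
\]
and therefore $j=2$.
\end{proof}

\subsection{The structure theorem}
Near $\Sigma$ in $\SSS^{n-1}$ we use the coordinates $\zeta=z/|z|\in\Sigma$ and $\tau=F$. The area element of the sphere is $J(\zeta,\tau)\,d\zeta\,d\tau$, where $J$ is analytic and $J(\zeta,0)=u(\zeta)$. Wherever $t=P_\ve^{1/k}$ can replace $\tau$ as a coordinate, we put
\[
\Phi(t,\ve)=\int_\Sigma(x\cdot Y_\ve)\,J\,\frac{\partial\tau}{\partial t}\,d\zeta .
\]
For fixed small $0<t_1<t_2$, Lemma \ref{flux} becomes
\begin{equation}\label{Phi}
\int_{t_1}^{t_2}\Phi(t,\ve)\,dt=(m-1)\,\ve^{2m-2}\big(I(t_1^k)-I(t_2^k)+o(1)\big).
\end{equation}

\begin{theorem}\label{struct}
Let $P$ be a polynomial solution with $\sing C=\{0\}$. Then $k=1$, and $\nabla P_m$ vanishes only at the origin.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma \ref{forms}. Suppose that $k\ge3$.

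Since $\Sigma$ is compact, there is a small $\tau_0>0$ such that $x$, $J$, $|\nabla F|^{\pm1}$, and the functions in \eqref{weier} together with their gradients, extend holomorphically to $|\tau|<2\tau_0$ and small complex $\ve$. Dot products are extended bilinearly. On a thin annulus around $|\tau|=\tau_0$, and for small $\ve$, the square root in the definition of $\nu_\ve$ has a holomorphic branch close to $k\tau^{k-1}|\nabla F|$. This branch is positive at real points. Hence
\[
R(\ve)=\int_\Sigma\oint_{|\tau|=\tau_0}(x\cdot\nu_\ve)\,J\,d\tau\,d\zeta
\]
is holomorphic near $\ve=0$. Also $R(0)=0$, because $\nu_0=\nabla F/|\nabla F|$ is holomorphic on the whole disc. We estimate $R$ in two ways.

First, $t=P_\ve^{1/k}=\tau+O(\ve)$ is a holomorphic coordinate near the circle. So $\Phi$ is holomorphic for $t$ in an annulus around $|t|=\tau_0$ and small $\ve$, and
\[
-\ve R'(\ve)=\oint_{|t|=\tau_0}\Phi(t,\ve)\,dt .
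\]
By \eqref{Phi}, the Taylor coefficients of $\Phi$ in $\ve$ of order less than $2m-2$ vanish for real $t$ near $\tau_0$. They therefore vanish on the whole annulus. By Proposition \ref{edge},
\begin{equation}\label{Rsmall}
R(\ve)=O(\ve^{2m-2})=O(\delta^{2k}).
\end{equation}

Second, put $F_\ve=U^{1/k}(\tau-a)$ and $g=\beta_2/(k\tau)$. By \eqref{weier}, as $\ve\to0^+$,
\[
P_\ve^{1/k}=F_\ve\Big(1+\sum_{j=2}^kb_j(\tau-a)^{-j}\Big)^{1/k}=F_\ve+\delta^2\big(g+o(1)\big)
\]
uniformly on the contour, and the same expansion holds for the gradients. Up to an error $O(\delta^{2k})$, the field $\nu_\ve$ is the normalized gradient of this function. Since $F_\ve\to F$, we find
\[
x\cdot\nu_\ve=\frac{x\cdot\nabla F_\ve}{|\nabla F_\ve|}
+\delta^2\Big(\frac{x\cdot\nabla g}{|\nabla F|}-\frac{(x\cdot\nabla F)(\nabla F\cdot\nabla g)}{|\nabla F|^3}\Big)+o(\delta^2).
\]
The first term is holomorphic on the disc $|\tau|\le\tau_0$, so it contributes nothing to $R$. For the second term we use
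\[
x\cdot\nabla g=\Big(\frac2k-\mu\Big)g,\qquad x\cdot\nabla F=\mu\tau,\qquad
\tau\,\nabla F\cdot\nabla g=-g|\nabla F|^2+\frac1k\nabla F\cdot\nabla\beta_2 .
\]
These show that the bracket equals $2g/(k|\nabla F|)$ plus a function holomorphic on the disc. By the residue theorem,
\[
R(\ve)=\frac{4\pi i}{k^2}\,\delta^2\int_\Sigma\beta_2u^2+o(\delta^2).
\]
The integral is nonzero by Proposition \ref{edge}. This contradicts \eqref{Rsmall}.
\end{proof}

\section{Degree estimates of polynomial solutions}\label{secdeg}

\begin{theorem}\label{degree}
Every polynomial solution on $\R^n$ has $\deg P\ge5$. If $\sing C=\{0\}$, then $\deg P\le n/2$.
\end{theorem}

\begin{proof}
The form $P_m$ changes sign and satisfies $LP_m=0$, and its zero set is not a hyperplane. So $m\ge5$ by Proposition \ref{quartic}.

Suppose that $\sing C=\{0\}$. By Theorem \ref{struct}, $k=1$ and $\nabla f\ne0$ on $\Sigma$. Hence $Y_\ve$ is analytic near $\Sigma\times\{\ve=0\}$, and $t=P_\ve$ is a coordinate there. So $\Phi$ is analytic near $(t,\ve)=(0,0)$. Let $\Psi(t)$ be its coefficient of $\ve^{2m-2}$. By \eqref{Phi},
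\[
(m-1)\big(I(t_1)-I(t_2)\big)=\int_{t_1}^{t_2}\Psi(t)\,dt .
\]
Thus $I(t)$ stays bounded as $t\to0^+$. The level sets $\{f=t\}$ converge smoothly to $C$ away from the origin, so
\[
\int_0^1r^{n-2m}\,dr\int_\Sigma u^2=\int_{C\cap B_1}|\nabla f|^{-2}\le\liminf_{t\to0^+}I(t)<\infty .
\]
Therefore $n-2m>-1$, which means $2m\le n$.
\end{proof}

\section{Further restrictions on the tangent cone}\label{seccone}

\subsection{Cubic cones in $\R^8$}
For a cubic $p$, the constancy of $D^3p$ yields an elliptic equation for $|\nabla p|$ on the link. We combine it with Simons' identity and Simons' test function \cite{Simons}.

\begin{theorem}\label{cubic}
Let $p$ be a cubic form on $\R^8$ with $\nabla p\ne0$ on $\Sigma=\{p=0\}\cap\SSS^7$. If $\Sigma$ is minimal and not totally geodesic, then $\lambda_1(\Sigma)<-25/4$.
\end{theorem}

\begin{proof}
On $\Sigma$ put $\rho=|\nabla p|$ and $\nu=\nabla p/\rho$. Let $h=d\nu$ be the second fundamental form, and let $S=|h|^2$. From now on $\nabla$ and $\Delta$ refer to $\Sigma$. By analyticity, $S>0$ almost everywhere.

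\textbf{Step 1: an equation for $\rho$.} Let $T=D^3p$. Let $e_1,\dots,e_6$ be an orthonormal frame that is parallel at the point considered. Its ambient derivatives there are $\partial_je_i=-h_{ij}\nu-\delta_{ij}x$. Differentiating $T(x,x,\cdot)=2\rho\nu$ gives
\[
T(x,e_i,\nu)=\rho_i,\qquad T(x,e_i,e_j)=\rho h_{ij}.
\]
Put $\ell=T(x,\nu,\nu)$. Differentiating these two identities gives
\begin{align*}
N_{ij}:=T(\nu,e_i,e_j)&=\rho_{ij}+\ell h_{ij}+2\rho\delta_{ij}-\rho(h^2)_{ij},\\
T(e_i,e_j,e_l)&=\rho h_{ijl}+\rho_lh_{ij}+\rho_ih_{jl}+\rho_jh_{il}.
\end{align*}
Take the divergence of the last identity in the index $l$. Since $T$ is constant and $\tr h=0$, the left side gives $-hN-Nh-8\rho h$. On the right side use $\dv h=0$ and Simons' identity $\Delta h=(6-S)h$. The result is
\begin{equation}\label{tensor}
(18-S)\rho h-2\rho h^3+2\ell h^2+2\nabla_{\nabla\rho}h+(\Delta\rho)h+2\big(h\,\nabla^2\rho+\nabla^2\rho\,h\big)=0 .
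\end{equation}
Put $b=\tr h^3/S$, with $b=0$ where $S=0$. This is a Lipschitz function. Pairing \eqref{tensor} with $h-b\,\mathrm{Id}$ eliminates $\ell$ and gives
\begin{equation}\label{scalar}
\langle E,\nabla^2\rho\rangle+\nabla S\cdot\nabla\rho+V\rho=0,
\end{equation}
where
\[
E=S\,\mathrm{Id}+4h^2-4bh,\qquad V=(18-S)S-2(\tr h^4-b^2S).
\]

Okumura's inequality \cite{Oku} for traceless symmetric $6\times6$ matrices says that $b^2\le\frac8{15}S$. So $E=(2h-b\,\mathrm{Id})^2+(S-b^2)\mathrm{Id}$ is positive definite where $S>0$. If $\kappa_i$ are the eigenvalues of $h$, then
\begin{equation}\label{f4}
S(\tr h^4-b^2S)=\sum_{i<j}\kappa_i^2\kappa_j^2(\kappa_i-\kappa_j)^2\le2\sum_i\kappa_i^4(S-\kappa_i^2)\le\tfrac12S^3 .
\end{equation}
Hence $V\ge(18-2S)S$.

\textbf{Step 2: integral inequalities.} Put $\omega=\nabla\log\rho$ and $Z=\dv E-\nabla S=2\nabla S-4h\nabla b$. Dividing \eqref{scalar} by $\rho$ and integrating by parts, we get
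\begin{equation}\label{upper}
\int_\Sigma V=\int_\Sigma\big(Z\cdot\omega-E(\omega,\omega)\big)\le\frac14\int_\Sigma E^{-1}(Z,Z).
\end{equation}
Simons' identity gives $\int S^2=\int(6S+|\nabla h|^2)$. Therefore
\begin{equation}\label{lower}
\int_\Sigma V\ge\int_\Sigma\big(6S-2|\nabla h|^2\big).
\end{equation}
Suppose that $\lambda_1(\Sigma)\ge-25/4$. The test function $|h|$ gives $\int S^2\le\int\big(|\nabla|h||^2+\frac{25}4S\big)$, and so $\int S\ge4\int\big(|\nabla h|^2-|\nabla|h||^2\big)$. Combining this with \eqref{upper} and \eqref{lower} yields
\begin{equation}\label{integral}
\int_\Sigma\Big(\tfrac14E^{-1}(Z,Z)+24|\nabla|h||^2-22|\nabla h|^2\Big)\ge0 .
\end{equation}

\textbf{Step 3: the integrand of \eqref{integral} is negative where $S>0$ and $\nabla h\ne0$.} The integrand is unchanged if $h$ is multiplied by a positive number while $\nabla h$ is kept fixed. So we may assume that $S=1$ and that $h$ is diagonal. Fix an index $l$ and put
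\[
v_i=h_{iil},\qquad q=v_l^2+3\sum_{i\ne l}v_i^2,\qquad
\alpha=\sum_i\kappa_iv_i,\qquad \beta=\sum_i\big(\kappa_i^2-b\kappa_i-\tfrac16\big)v_i .
\]
By the Codazzi equations, the sum of $q$ over $l$ is at most $|\nabla h|^2$. The vector $(\kappa_i^2-b\kappa_i-\frac16)_i$ is orthogonal to $(\kappa_i)_i$. Its squared length is $\tr h^4-b^2-\frac16$, which is at most $\frac13$ by \eqref{f4}. Also $v_l^2\le\frac56|v|^2$, because $\sum v_i=0$. Hence
\begin{equation}\label{ab}
\alpha^2+3\beta^2\le|v|^2\le\tfrac34q .
\end{equation}

Write $\kappa=\kappa_l$ and $t=b\kappa$, so that $|t|\le\frac34|\kappa|$. We have $\partial_l|h|=\alpha$ and $\partial_lb=3\beta+b\alpha$. So the $l$-th term of $\frac14E^{-1}(Z,Z)$ is
\[
X=\frac{4\big((1-t)\alpha-3\kappa\beta\big)^2}{E_l},\qquad E_l=1+4\kappa^2-4t .
\]
It suffices to show that $X+24\alpha^2<22q$ whenever $v\neq0$. This is clear if $\alpha=\beta=0$, so we assume otherwise.

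\emph{Case $|\kappa|\le\frac12$.} Here
\[
3E_l-(1-t)^2-3\kappa^2=2-10t-t^2+9\kappa^2\ge2-10t+15t^2>0 .
\]
The Cauchy--Schwarz inequality and \eqref{ab} give $X\le12(\alpha^2+3\beta^2)\le9q$. By Cauchy--Schwarz again, $\alpha^2\le\big(\kappa^2+\frac13(1-\kappa^2)\big)q\le\frac12q$. Thus $X+24\alpha^2\le21q$.

\emph{Case $|\kappa|\ge\frac12$.} Here
\[
E_l-\tfrac34(1-t)^2-\tfrac9{22}\kappa^2=\tfrac14-\tfrac52t-\tfrac34t^2+\tfrac{79}{22}\kappa^2\ge\tfrac14-\tfrac{15}8|\kappa|+3\kappa^2>0 .
\]
The Cauchy--Schwarz inequality gives $X<4\big(\frac43\alpha^2+22\beta^2\big)$. By \eqref{ab}, $X+24\alpha^2<\frac{88}3(\alpha^2+3\beta^2)\le22q$.

This proves Step 3. Now \eqref{integral} forces $\nabla h\equiv0$. Then $Z=0$, and \eqref{upper} and \eqref{lower} give $\int S\le0$, a contradiction.
\end{proof}

\subsection{Dimension reduction}
The property of being a minimizing form passes to tangent cones.

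\begin{lemma}\label{reduce}
Let $f=p^kQ$ be a minimizing form on $\R^n$, and let $x_0\in\sing C\setminus\{0\}$. Then the tangent cone of $C$ at $x_0$ is $C'\times\R x_0$, where $C'$ is the cone of a minimizing form $f'=(p')^{k'}Q'$ on $x_0^\perp$. The cone $C'$ is not a hyperplane, and $\deg p'$ is at most the order of vanishing of $p$ at $x_0$.
\end{lemma}

\begin{proof}
Let $f'$ be the first nonzero term in the Taylor expansion of $f$ at $x_0$, and let $m'$ be its degree. Then $\lambda^{-m'}f(x_0+\lambda x)\to f'(x)$ as $\lambda\to0^+$. The level sets of $f'$ have measure zero, so all sublevel sets converge in $L^1_{\mathrm{loc}}$. By (F1) and Lemma \ref{forms}, $f'$ is minimizing and $\{f'=0\}$ is the tangent cone at $x_0$. It is not a hyperplane, because $x_0$ is singular.

The term of degree $m'-1$ in Euler's identity $(x_0+x)\cdot\nabla f(x_0+x)=mf(x_0+x)$ is $x_0\cdot\nabla f'=0$. So $f'$ is invariant under translation along $x_0$, and by (F1) it restricts to a minimizing form on $x_0^\perp$. Finally, the first nonzero Taylor term of $p$ at $x_0$ vanishes on the tangent cone, and so it is divisible by $p'$.
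\end{proof}

\begin{lemma}\label{model}
Let $f=p^kQ$ be a minimizing form on $\R^n$ with $\sing C=\{0\}$. Then $\Sigma$ is not isoparametric, $\deg p\ge3$, and $n\ge9$.
\end{lemma}

\begin{proof}
The first assertion is Guo's parity argument \cite[Theorem 6.3]{Guo}, which we recall. Suppose that $\Sigma$ is isoparametric with $g$ distinct principal curvatures. The hypersurface $\{F=1\}$ approaches $C$ at the rate $r^{1-\mu}$, so $\mu-1$ is the root $\gamma$ in (F4). As $\mu$ is rational, $(n-3)^2-4(g-1)(n-2)$ is a perfect square. Among the cases in (F4), this leaves
\[
(g,n,\mu)=(2,8,3),\ (3,14,4),\ (4,16,7),\ (4,22,5).
\]
In each case $\mu-g$ is odd. However, the product of $f$ with the form of degree $g$ in (F4) does not change sign. So its degree $k\mu+g$ is even, which is impossible because $k$ is odd.

By (F3) it follows that $\deg p\ge3$ and $\lambda_1(\Sigma)<-(n-2)$. By (F1), $n\ge8$. If $n=8$, then \eqref{eigen} gives $(\mu-1)(6-\mu)>6$. Hence $\deg p\le\mu<4$, and $p$ is a cubic. But \eqref{eigen} also gives $\lambda_1(\Sigma)\ge-25/4$, which contradicts Theorem \ref{cubic}.
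\end{proof}

\begin{theorem}\label{cone}
Assertions (i)--(iii) of Theorem \ref{cone0} hold for every minimizing form on $\R^n$ whose cone is not a hyperplane. In particular, they hold for the leading term of a polynomial solution.
\end{theorem}

\begin{proof}
Apply Lemma \ref{reduce} repeatedly, as long as the cone has a nonzero singular point. The process ends with a minimizing form on some $\R^l$, $l\le n$, whose cone has an isolated singularity. Lemmas \ref{forms} and \ref{model} then give (iii).

We may start the process at any $x_0\in\sing C$, and the final factor $p'$ has degree at most the order of $p$ at $x_0$. So this order is at least three. Suppose that an iterated tangent cone were $C'\times\R^j$ with $C'$ singular and isoparametric. After further blow-ups along the Euclidean factor, $C'$ would be the cone of a minimizing form, contrary to Lemma \ref{model}. This proves (i).

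If $\dim\sing C>n-9$, then Federer's dimension reduction \cite[Appendix A]{Sim} leads, after $n-8$ blow-ups at nonzero singular points, to a singular cone in $\R^8$. By Lemma \ref{reduce} it is the cone of a minimizing form, and by (F1) its singularity is isolated. This contradicts Lemma \ref{model} and proves (ii).
\end{proof}

\begin{theorem}\label{bernstein}
If $n\le9$, every polynomial on $\R^n$ that solves \eqref{mse} is affine.
\end{theorem}

\begin{proof}
Let $P$ be a polynomial solution on $\R^n$ with $n\le9$. By Theorem \ref{cone}, $n=9$ and $\dim\sing C=0$. Since $\sing C$ is a cone, it equals $\{0\}$. Theorem \ref{degree} then gives $5\le\deg P\le9/2$, which is impossible.
\end{proof}

\end{document}
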